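\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rre}{\operatorname{Re}}
\newcommand{\rim}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title{Existence, wave number selection, and stability of patterned fronts behind a slow ramp in the complex Ginzburg-Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
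We prove that a traveling parameter ramp of small slope $\eps$ carries pattern-forming fronts in the supercritical complex Ginzburg-Landau equation. The dispersion coefficients are arbitrary, and we assume only that the predicted wave train exists. There is one front for each zero of the Airy function. We expand its frequency, wave number, and interface position through order $\eps$, with error $\cO(\eps^{4/3})$. The construction rests on a Lyapunov function which shows that the homogeneous equation has a generic pulled front for all dispersion coefficients. We also locate the eigenvalues near the origin. All fronts but the first are unstable. Under explicit conditions the first is spectrally stable, with a spectral gap of order $\eps$ in a weighted space.

\medskip
\textbf{Keywords:} pattern formation, pulled front, slow parameter ramp, Airy function, Evans function

\textbf{Mathematics Subject Classification:} 34E15, 35B25, 35B35, 35B36, 35Q56
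\end{abstract}

\section{Introduction}

A control parameter that varies in space is a classical means of fixing the wavelength of a pattern. Tapered walls do this in Taylor-Couette flow \cite{cannell}, and a moving illumination boundary does it in photosensitive chemical reactions \cite{miguez}. A heterogeneity that travels is called a quench, and serves as a model of growth \cite{growing}. The prototype for oscillatory instabilities is the complex Ginzburg-Landau (CGL) equation. In the frame of a quench with speed $c>0$ it reads
\begin{equation}\label{e:cgl}
A_t=(1+\ri\alpha)A_{\xi\xi}+cA_\xi+\mu(\xi)A-(1+\ri\gamma)|A|^2A .
\end{equation}
Here $\mu$ decreases from $1$ to $-1$ with slope of order $\eps\ll1$, as in $\mu=-\tanh(\eps\xi)$.

The theory of selection by ramps was first developed formally; see \cite{kramer,malomed}. In the context of open flows, the works \cite{pier98,couairon,pier01} used matched asymptotics to show that a pulled front becomes pinned at the transition between absolute and convective (AC) instability and imposes its frequency on the whole solution. An Airy layer then produces corrections of order $\eps^{2/3}$. The picture that we justify below is due to these authors.

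Rigorous results are available in two special situations. For the Allen-Cahn equation, where no pattern forms, \cite{gksv} proved existence and the $\eps^{2/3}$ delay of the interface. For CGL with a step in place of the ramp, and $c$ just below the linear spreading speed, \cite{gs14} constructed a countable family of fronts. The spectral stability of the first was proved in \cite{gdr} for $|\alpha|<1/\sqrt2$ and $|\alpha-\gamma|$ small. Both of these works require a generic free front of the homogeneous equation. Its existence was shown in \cite{gs14} for $|\alpha-\gamma|$ small, and the survey \cite{ahs} lists the existence of invasion fronts in CGL as unknown.

The closest work to ours is that of Goh, Krewson, Patel, and Ratcliff \cite{gkpr}. For $\alpha$ small and $1+\alpha\gamma>0$, they formulate fronts of \eqref{e:cgl} as heteroclinic orbits, predict the leading-order frequency and wave number, and derive a formal Airy quotient for the inner solution. They support these predictions, and spectral stability, by numerical computation. They leave open the proof of existence, the correction to the wave number, and the rigorous location of eigenvalues.

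We address all three questions. Theorem \ref{t:free} gives generic free fronts for all $(\alpha,\gamma)\in\R^2$. Theorem \ref{t:ex} gives the ramped fronts, their uniqueness, and expansions one order beyond the Airy correction. Theorem \ref{t:st} describes their spectrum. Informally:

\emph{The free front acts on the Airy layer as a Dirichlet condition, displaced by a complex distance. Each zero of $\Ai$ therefore yields a front, and the displacement gives the $\cO(\eps)$ term in its frequency. Only the first zero can yield a stable front, and its slowest mode, a shift of the interface, decays at a rate of order $\eps$.}

Section \ref{s:pre} treats the homogeneous equation and states the main results. Section \ref{s:het} constructs the fronts, Section \ref{s:stab} studies their spectrum, and Section \ref{s:disc} lists what remains open.

\section{The ramped CGL equation}\label{s:pre}

Write $a=1+\ri\alpha$ and $b=1+\ri\gamma$. Fractional powers are principal values. The ramp solves
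\[
\mu_\xi=-\eps f(\mu),\qquad \mu(0)=0,
\]
where $f$ is smooth, $f>0$ on $(-1,1)$, $f(\pm1)=0$, and $f'(1)<0<f'(-1)$. The choice $f=1-\mu^2$ gives the ramp of \cite{gkpr}. A \emph{front} with frequency $\omega$ and wave number $k$ is a solution $\re^{-\ri\omega t}A(\xi)$ of \eqref{e:cgl} such that $A\to0$ as $\xi\to\infty$ and $A-\sqrt{1-k^2}\,\re^{\ri(k\xi+\vartheta)}\to0$ as $\xi\to-\infty$, for some phase $\vartheta$ and with $k^2<1$. Its interface is $\xi_f=\inf\{\xi:|A(\xi)|\le\delta\}$, where $\delta>0$ is small and fixed.

\subsection{CGL preliminaries: the AC transition and projective coordinates}

The polynomial $a\nu^2+c\nu+\mu+\ri\omega$ has a double root $\nu_c$ exactly when $(\mu,\omega)=(\mu_c,\omega_c)$, where
\[
\nu_c=-\frac{c}{2a},\qquad \mu_c=\frac{c^2}{4(1+\alpha^2)},\qquad \omega_c=-\alpha\mu_c,\qquad
\kappa:=-\rre\nu_c=\frac{c}{2(1+\alpha^2)} .
\]
(The opposite sign of $\omega_c$, printed in \cite{gkpr}, belongs to the ansatz $\re^{+\ri\omega t}$.) For $\mu_c<1$ we let $\beta=\eps f(\mu_c)$ denote the slope of the ramp at the transition.

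Given a base point $\xi_0$, put $x=\xi-\xi_0$ and $A=\re^{\nu_cx}u(x)$. The profile equation becomes
\begin{equation}\label{e:u}
au''+\Lambda u=b\,\re^{-2\kappa x}|u|^2u,\qquad \Lambda=\mu-\mu_c+\ri(\omega-\omega_c).
\end{equation}
Where $u\ne0$ we factor out the gauge symmetry as in \cite{vsh,gs14}, using $w=u'/u$ and $R=|A|^2$:
\begin{equation}\label{e:wR}
w'=-w^2+\frac{bR-\Lambda}{a},\qquad R'=2(\rre w-\kappa)R,\qquad \mu'=-\eps f(\mu).
\end{equation}

We will also need the roots of $a\nu^2+c\nu-1+\ri\omega=\lambda$, which govern the state at $\xi=+\infty$. For $\nu=-\eta+\ri\ell$ with $0\le\eta\le2\kappa$, the left side has real part at most $(1+\alpha^2)\eta^2-c\eta-1\le-1$. The sum of the roots has real part $-2\kappa$. Hence
\begin{equation}\label{e:plus}
\text{if }\rre\lambda>-1,\text{ one root has }\rre\nu<-2\kappa\text{ and the other has }\rre\nu>0 .
\end{equation}

\subsection{CGL preliminaries: plane waves}

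For constant $\mu$, plane waves $\sqrt R\,\re^{\ri(k\xi-\omega t)}$ satisfy $R=\mu-k^2$ and $\omega=(\alpha-\gamma)k^2-ck+\gamma\mu$. They are the equilibria $(w,R)=(\ri k-\nu_c,R)$ of \eqref{e:wR}. Their group velocity $c_g$ obeys
\begin{equation}\label{e:cg}
-c_g=c+2(\gamma-\alpha)k=2|a|^2\rre(b\bar w/a).
\end{equation}
The branch with $c_g<0$ is
\[
k(\mu,\omega)=\frac{2(\gamma\mu-\omega)}{c+\sqrt\Delta},\qquad \Delta=c^2+4(\gamma-\alpha)(\gamma\mu-\omega),\qquad c_g=-\sqrt\Delta .
\]
We write $P(\mu,\omega)=(w_p,R_p)$ for the corresponding equilibrium. Its characteristic polynomial is
\[
\chi(\nu)=\nu^3+4\kappa\nu^2+\big(4|w_p|^2-2R_p\rre(b/a)\big)\nu-2R_p\sqrt\Delta/|a|^2 .
\]
If $\Delta>0$ and $R_p>0$, then $\chi$ has a positive root. The other two roots have negative sum and positive product. So $P$ is a hyperbolic saddle with one unstable direction.

Let $\varphi=\arctan\gamma-\arctan\alpha\in(-\pi,\pi)$, which is the argument of $b/a$, and let $\tau=\tan(\varphi/2)$. At $(\mu_c,\omega_c)$, the pair
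\begin{equation}\label{e:Pc}
w_p=\kappa(1+\ri\tau),\qquad R_p=aw_p^2/b>0
\end{equation}
is an equilibrium, and it has $c_g<0$ by \eqref{e:cg}. It is therefore $P(\mu_c,\omega_c)$.

\begin{lemma}\label{l:branch}
Let $\mu_c<1$ and $\omega=\omega_c$. If $\Delta>0$ and $R_p>0$ at $\mu=1$, then both hold for all $\mu\in[\mu_c,1]$.
\end{lemma}
\begin{proof}
Both hold at $\mu_c$, and $\Delta$ is affine in $\mu$. At a zero of $R_p$ we have $\mu=k^2$ and $\alpha k^2-ck+\alpha\mu_c=0$. For $\alpha=0$ this forces $\mu=0$. For $\alpha\neq0$ the quadratic has two distinct real roots with product $\mu_c$, so only one of them has $k^2>\mu_c$. At such a zero, $\partial_\mu R_p=(c-2\alpha k)/\sqrt\Delta\ne0$. Thus $R_p$ has at most one zero in $(\mu_c,1)$ and would change sign there. This is impossible, since $R_p>0$ at both ends.
\end{proof}

Perturbations of the wave $P(\mu,\omega_c)$ proportional to $\re^{\lambda t+\nu\xi}$ exist when $\lambda$ is an eigenvalue of
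\[
M(\nu;\mu)=\begin{pmatrix}a(\nu^2+2w_p\nu)-bR_p&-bR_p\\-\bar bR_p&\bar a(\nu^2+2\bar w_p\nu)-\bar bR_p\end{pmatrix};
\]
see \eqref{e:psi} below. Note that $\det M=|a|^2\nu\chi(\nu)$.

\subsection{CGL preliminaries: free fronts}

\begin{theorem}\label{t:free}
Let $\alpha,\gamma\in\R$ and $c>0$ be arbitrary. Equation \eqref{e:u} with $\Lambda\equiv0$ has a solution $u_*$ on $\R$, with $A_*=\re^{\nu_cx}u_*$, such that $0<|A_*|^2<R_p$, $(w,R)\to P(\mu_c,\omega_c)$ as $x\to-\infty$, and
\[
u_*=\sigma_*(x-\ri\varpi)+\cO(\re^{-\kappa x}),\qquad u_*'=\sigma_*+\cO(\re^{-\kappa x})\qquad\text{as }x\to\infty .
\]
Here $\sigma_*>0$ and
\begin{equation}\label{e:varpi}
\varpi=\frac{\gamma-\alpha}{(1+\alpha^2)\sigma_*^2}\int_\R\re^{2\kappa x}|A_*|^4\,dx .
\end{equation}
\end{theorem}

For $c=2\sqrt{1+\alpha^2}$ this is a generic free front in the sense of \cite[Definition 1.1]{gs14}. The hypothesis of the main theorem of that paper therefore always holds.

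\begin{proof}
The unstable eigenvector at $P$ has a nonzero $R$-component, since otherwise its eigenvalue would be $-2w_p$. Take the branch of the unstable manifold that starts in $R<R_p$. Let $u$ be a corresponding solution of \eqref{e:u}, on its maximal interval of existence. Then $u,u'=\cO(\re^{\kappa x})$ at $-\infty$, and
\begin{equation}\label{e:flux}
(\bar uu')'=|u'|^2+(b/a)R|u|^2 .
\end{equation}
As $|\varphi|<\pi$, the function $I=\rre(\re^{-\ri\varphi/2}\bar uu')$ increases strictly from $0$. In particular $u$ never vanishes.

Put $y=\kappa x$ and $Z=\re^{-y}u/\sqrt{R_p}$, and write dots for $y$-derivatives. By \eqref{e:Pc},
\[
\ddot Z+2\dot Z+Z=(1+\ri\tau)^2|Z|^2Z .
\]
Let $r=|Z|$, and define $m>0$ by $m^2=2\int_{-\infty}^y\re^{-2(y-y')}r^4\,dy'$. The function $Y=\rim(\bar Z\dot Z)$ is bounded at $-\infty$ and solves $\dot Y=-2Y+2\tau r^4$. Hence $Y=\tau m^2$, and
\begin{equation}\label{e:rm}
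\ddot r+2\dot r+r-(1-\tau^2)r^3-\tau^2\frac{m^4}{r^3}=0,\qquad m\dot m=r^4-m^2 .
\end{equation}
Consider
\[
V=\frac{\dot r^2}2+\frac{r^2}2-\frac{1-\tau^2}4r^4+\tau^2\Big(\frac{m^4}{2r^2}-\frac23m^3\Big)
=\frac{|\dot Z|^2}2+\frac{r^2}2-\frac{1-\tau^2}4r^4-\frac23\tau^2m^3 .
\]
Differentiating the first expression along \eqref{e:rm} gives
\[
\dot V=-2\dot r^2-2\tau^2\,\frac{m(m+r^2)(m-r^2)^2}{r^2}\le0 .
\]
For fixed $r$, the bracket in $V$ is smallest at $m=r^2$. Therefore
\[
V\ge W(r):=\frac{r^2}2-\frac{1-\tau^2}4r^4-\frac{\tau^2}6r^6,\qquad W'(r)=r(1-r^2)(1+\tau^2r^2).
\]
As $y\to-\infty$ we have $V\to W(1)$, and $\dot r\not\equiv0$ there. So $V<W(1)$ for all $y$, and $r$ can never equal $1$. It follows that $r<1$ and $m<1$. The second expression for $V$ now bounds $\dot Z$, so the solution is global and bounded.

The function $V$ is continuous in $(Z,\dot Z,m^2)$, and is constant on any orbit in the $\omega$-limit set. On such an orbit $\dot r=0$ wherever $r>0$. Hence $r$ is a constant $r_0$, and $m=r_0^2$. If $r_0>0$, then \eqref{e:rm} gives $W'(r_0)=0$. In that case $r_0=1$ and $V=W(1)$, which is impossible. Thus $(Z,\dot Z)\to0$.

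The origin is a sink with double eigenvalue $-1$, so $Z=\cO(\re^{-3y/4})$ and $u''=\cO(\re^{-5\kappa x/4})$. Integrating twice, $u=\sigma x+\sigma'+\cO(\re^{-\kappa x})$ and $u'=\sigma+\cO(\re^{-\kappa x})$. If $\sigma=0$, then $I\to0$, although $I$ is positive and increasing. So $\sigma\neq0$. A unique translation and rotation of $A$ make $\sigma$ positive and $\sigma'$ imaginary. Finally, integrating the imaginary part of \eqref{e:flux} over $\R$ gives \eqref{e:varpi}.
\end{proof}

The amplitude $|A_*|$ is bounded below on left half-lines, and $|A_*|'/|A_*|\to-\kappa$ at $+\infty$. For small $\delta$, the equation $|A_*|=\delta$ therefore has a single solution $x_\delta$, and it is simple.

\subsection{Assumptions and main results}

Set $k_c=k(1,\omega_c)$ and $\Delta_c=\Delta(1,\omega_c)$. For existence we assume only that the ramp contains the AC transition and that the predicted wave train exists:
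\begin{itemize}
\item[(H1)] $0<c<2\sqrt{1+\alpha^2}$, $\ \Delta_c>0$, and $k_c^2<1$.
\end{itemize}
Let $0<z_1<z_2<\dots$ be the zeros of $\Ai(-z)$, so that $z_1=2.338\ldots$. They are simple, and there are no other complex zeros \cite[\S9.9]{dlmf}. Define $\Lambda_n$ and $\xi_n$ by
\[
\Lambda_n=z_n\,a^{1/3}\beta^{2/3},\qquad \mu(\xi_n)=\mu_c+\rre\Lambda_n .
\]

\begin{theorem}\label{t:ex}
Assume \textup{(H1)}.

\textup{(i)} For each $n\ge1$ and all sufficiently small $\eps$ there is a front $A_n$ with
\begin{align}
\omega_n&=\omega_c+z_n\rim(a^{1/3})\,\beta^{2/3}+\varpi\beta+\cO(\eps^{4/3}),\label{e:om}\\
k_n&=k_c-\Delta_c^{-1/2}\big(z_n\rim(a^{1/3})\,\beta^{2/3}+\varpi\beta\big)+\cO(\eps^{4/3}),\label{e:k}\\
\mu(\xi_f)&=\mu_c+z_n\rre(a^{1/3})\,\beta^{2/3}-x_\delta\beta+\cO(\eps^{4/3}).\label{e:muf}
\end{align}
Moreover, $A_n(\xi_n+\cdot)=A_*+\cO(\eps^{1/3})$ in $C^1$ on compact intervals.

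\textup{(ii)} Fix a sufficiently small $\rho>0$ and any $K>0$. Consider a front whose orbit $(w,R)$ stays within distance $\rho$ of $P(\mu(\xi),\omega)$ for $\xi\le\xi_e$, and reaches that distance at $\xi_e$ with $R<R_p$. Suppose that $|\omega-\omega_c|+|\mu(\xi_e)-\mu_c|\le K\eps^{2/3}$. If $\eps$ is sufficiently small, then this front is one of the $A_n$, up to a constant phase.
\end{theorem}

For stability, let $\cL_n$ be the linearization at $A_n$ in the rotating frame, acting on $B=(B_1,B_2)$. Its first component is
\[
aB_1''+cB_1'+(\mu+\ri\omega_n)B_1-b\big(2|A_n|^2B_1+A_n^2B_2\big).
\]
The second is obtained by conjugating all coefficients and exchanging $B_1$ and $B_2$. We pose $\cL_n$ on $L^2_\eta=\{B:\re^{\eta\xi}B\in L^2(\R,\C^2)\}$. Call $\eta\in(0,\kappa]$ \emph{admissible} if the two stable roots of $\chi$ have real part less than $-\eta$ for $\omega=\omega_c$ and all $\mu\in[\mu_c,1]$. Every small $\eta>0$ is admissible. To control the whole spectrum we use:
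\begin{itemize}
\item[(H2)] $|\gamma|<\sqrt3$, and there is $\eta\in(0,\kappa]$ such that the eigenvalues of $M(-\eta+\ri\ell;\mu)$ have negative real part for all $\ell\in\R$ and $\mu\in[\mu_c,1]$.
\end{itemize}
Lemma \ref{l:H2} gives simple criteria for (H2). In particular, (H2) holds if $|\gamma|<\sqrt3$ and the plane waves along the ramp are diffusively stable.

\begin{theorem}\label{t:st}
Assume \textup{(H1)}, fix $n\ge1$, and let $\eta$ be admissible.

\textup{(i)} Fix $K>0$ different from all the numbers $|a|^{1/3}|z_n-z_j|$. For small $\eps$, the spectrum of $\cL_n$ in $|\lambda|\le K\beta^{2/3}$ consists of the following eigenvalues, listed with algebraic multiplicity:
\[
0,\qquad \lambda_{\rm tr}=-\frac{\beta}{\kappa}\,(1+o(1))\in\R,\qquad
\lambda_j^\pm=(z_n-z_j)(1\pm\ri\alpha)^{1/3}\beta^{2/3}+o(\beta^{2/3}).
\]
Here $j\neq n$ runs over the indices with $|a|^{1/3}|z_n-z_j|<K$. For $j<n$ the eigenfunctions also lie in $L^2$, so $A_n$ is spectrally unstable for $n\ge2$.

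\textup{(ii)} Under \textup{(H2)}, the weight given there is admissible. For this weight and small $\eps$, $\cL_n$ has exactly $2(n-1)$ eigenvalues with $\rre\lambda>0$. Apart from the simple eigenvalue $0$, the spectrum of $\cL_1$ lies in $\rre\lambda\le\lambda_{\rm tr}<0$.
\end{theorem}

\begin{remark}
By \eqref{e:muf}, the interface sits at a pole of the Airy quotient of \cite{gkpr}. The first zero of $\Ai'$, used there to estimate the delay, marks a point inside the small-amplitude tail. The eigenvalues $\lambda_j^\pm$ have the $\eps^{2/3}$ scaling reported in \cite{gkpr}, but the gap is set by the smaller eigenvalue $\lambda_{\rm tr}$. For $\alpha=0$ the Airy term in \eqref{e:k} vanishes. The leading correction is then the $\varpi$ term, which by \eqref{e:varpi} is nonzero whenever $\gamma\ne0$.
\end{remark}

\begin{remark}
For $\alpha=\gamma$, multiplying \eqref{e:u} by $u_*'$ and integrating gives $\int\re^{2\kappa x}|A_*|^4=\sigma_*^2/\kappa$. By continuity, $\varpi=\kappa^{-1}\sin\varphi\,(1+o(1))$ as $\varphi\to0$. As a consistency check, take the tanh ramp with $(\alpha,\gamma,c,\eps)=(-0.1,-0.3,1,0.0015)$ and use this approximation for $\varpi$. For $n=1$, the two corrections in \eqref{e:om} are then about $-0.98\times10^{-3}$ and $-0.54\times10^{-3}$. The frequency offset reported in \cite[\S3]{gkpr} is $-1.54\times10^{-3}$.
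\end{remark}

\section{Multi-scale construction of the heteroclinic}\label{s:het}

We match at a point $x=L$, which is large but independent of $\eps$. Behind it we use Fenichel theory. Ahead of it we use an integral equation for $u$, which is not affected by the poles of the Airy quotient.

\subsection{The unstable manifold of the wave train}\label{ss:left}

By Lemma \ref{l:branch}, the equilibria $P(\mu,\omega)$ form a normally hyperbolic critical manifold of \eqref{e:wR}, for $\mu$ in a neighborhood of $[\mu_c,1]$ and $\omega$ near $\omega_c$. Fenichel theory \cite{fenichel} gives a slow manifold and its two-dimensional local unstable manifold $W^{\rm u}$, both $C^2$ jointly in $(\omega,\eps)$. The manifold $W^{\rm u}$ contains every orbit that stays in a fixed neighborhood of the critical manifold in backward time. Such orbits approach the slow manifold at a uniform exponential rate. Since $f'(1)<0$, those with $\mu<1$ converge exponentially to $P(1,\omega)$. The corresponding $A$ thus converges to a plane wave with wave number $k(1,\omega)$.

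Take $\xi_0=\xi_n$ and
\begin{equation}\label{e:hat}
\omega=\omega_c+\rim\Lambda_n+\beta\hat\omega,\qquad\text{so that}\qquad \Lambda|_{x=0}=\Lambda_n+\ri\beta\hat\omega,
\end{equation}
with $\hat\omega$ bounded. At a fixed, sufficiently negative $x$, the slice of $W^{\rm u}$ is a curve that is $\cO(\eps^{2/3})$-close in $C^1$ to a piece of the orbit $(w_*,R_*)$ of the free front. Flowing it forward to $x=L$, we obtain a curve parametrized by $x_0$ near $0$:
\begin{equation}\label{e:Psi}
\Psi_\eps(x_0,\hat\omega)=(w_*,R_*)(L-x_0)+\cO(\eps^{2/3})\qquad\text{in }C^1 .
\end{equation}
For some $\nu_0>0$, the orbits through this curve satisfy
\begin{equation}\label{e:wake}
|(w,R)(x)-P(\mu(\xi_n+x),\omega_c)|\le C(\eps^{2/3}+\re^{\nu_0x}),\qquad x\le0 .
\end{equation}

\subsection{Inner expansion}

Fix $K$, let $|\mu(\xi_0)-\mu_c|\le K\eps^{2/3}$, and put $q(x)=\mu(\xi_0)-\mu(\xi_0+x)$. For $x\geq0$,
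\[
0\le q'\le C\eps,\qquad |q-\beta x|\le C(\eps^{5/3}x+\eps^2x^2).
\]
In this subsection and the next, $C$ may depend on $K$ but not on $\eps$ or $L$, while $\cO$ and $o$ terms may depend on $L$. We study
\begin{equation}\label{e:E}
aE''=(q-\Lambda_0)E,\qquad x\ge0,
\end{equation}
treating $\Lambda_0\in\C$, $|\Lambda_0|\le K\eps^{2/3}$, as an independent parameter. Set
\[
\theta=(\beta/a)^{1/3},\qquad s=\frac{\Lambda_0}{a^{1/3}\beta^{2/3}},\qquad
\varsigma=\Big(\frac{q+\eps^{2/3}}{a}\Big)^{1/2},\qquad g(x)=\exp\Big(-\int_0^x\rre\varsigma\Big).
\]
The weight $g$ decreases, does not depend on $\Lambda_0$, and is unchanged by $a\mapsto\bar a$. On $[L,\infty)$ we use the norms
\[
\|u\|=\sup\re^{-\kappa x/4}|u|/g,\qquad \|u\|_0=\sup\re^{-\kappa x/4}|u|\le\|u\| .
\]
Let $G(\cdot,y)$ be the solution of \eqref{e:E} with $G(y,y)=0$ and $\partial_xG(y,y)=-1$.

\begin{lemma}\label{l:airy}
For small $\eps$, equation \eqref{e:E} has an exponentially decaying solution $E$, holomorphic in $\Lambda_0$, with the following properties, where $[E]=|E(0)|+|E'(0)|$.
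\begin{itemize}
\item[(a)] $E(0)=\Ai(-s)+\cO(\eps^{2/3})$ and $E'(0)=\theta\big(\Ai'(-s)+\cO(\eps^{2/3})\big)$.
\item[(b)] $\|E\|\le C[E]$ and $\|E-E(0)-E'(0)x\|_0\le C\eps^{2/3}[E]$.
\end{itemize}
In addition, for $0\le x\le y$,
\begin{itemize}
\item[(c)] $|G(x,y)|+|\partial_xG(x,y)|\le C(1+y-x)\,\re^{C\eps^{1/3}(y-x)}g(x)/g(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a solution of \eqref{e:E}, put $p_\pm=\varsigma E\pm E'$. Then
\[
p_\pm'=\pm\varsigma p_\pm+\Big(\varsigma'\mp\frac{\Lambda_0+\eps^{2/3}}a\Big)\frac{p_++p_-}{2\varsigma}.
\]
Since $|\varsigma|\geq\eps^{1/3}/C$ and $|\varsigma'/\varsigma|\le C\eps^{1/3}$, the last term is at most $C_1\eps^{1/3}(|p_+|+|p_-|)$. Gronwall's inequality, applied backward from $y$, bounds $\partial_xG$ as in (c). Integrating in $x$ and using that $g$ decreases gives the bound on $G$.

Let $\mathcal A(x)=\Ai(\theta x-s)$, which solves \eqref{e:E} with $\beta x$ in place of $q$. As $|\arg\theta|<\pi/6$, it decays superexponentially in $\eps^{1/3}x$. Choose $x_1=K_1\eps^{-1/3}$, with $K_1$ so large that $\rre(\theta x_1-s)\ge1$ and that, for $x\ge x_1$,
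\[
\rre\varsigma\ge3C_1\eps^{1/3},\qquad q-\rre\Lambda_0\ge\eps^{2/3}.
\]
Then $|\mathcal A(x_1)|$ is bounded above and below.

The ratio $\varrho=p_+/p_-$ satisfies $|\varrho'-2\varsigma\varrho|\le C_1\eps^{1/3}(1+|\varrho|)^2$. Hence the disc $|\varrho|\le\frac12$ is backward invariant on $[x_1,\infty)$. Start from $\varrho(y)=0$ and let $y\to\infty$. Montel's theorem yields a solution that is holomorphic in $\Lambda_0$ and stays in this disc on $[x_1,\infty)$. Along it,
\[
|p_-|'\le\big(-\rre\varsigma+\tfrac32C_1\eps^{1/3}\big)|p_-| .
\]
Normalize the corresponding $E$ by $E(x_1)=\mathcal A(x_1)$. Since $|\varsigma|$ increases, $E$ decays exponentially, and
\begin{equation}\label{e:Eb}
|E|\le C\min\{1,\ \re^{C\eps^{1/3}x}g\}\quad\text{on }[x_1,\infty).
\end{equation}

Next, $a(E'\mathcal A-E\mathcal A')'=(q-\beta x)E\mathcal A$, and the right side has integral $\cO(\eps)$ over $[x_1,\infty)$. Therefore $E'(x_1)=\mathcal A'(x_1)+\cO(\eps)$. In the variable $\eps^{1/3}x\in[0,K_1]$, the functions $E$ and $\mathcal A$ solve equations with bounded coefficients. Both the coefficients and the data at $K_1$ differ by $\cO(\eps^{2/3})$. This proves (a).

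As $\Ai$ and $\Ai'$ have no common zero, (a) gives $[E]\ge\eps^{1/3}/C$. On $[0,x_1]$ the same rescaling gives $|E|\le C(|E(0)|+x|E'(0)|)$, and $g\geq1/C$ there. With \eqref{e:Eb} we get $|E|\le C[E](1+x)\re^{C\eps^{1/3}x}g$ for all $x\geq0$. This is the first bound in (b). The second follows by integrating \eqref{e:E} twice, since $|q-\Lambda_0|\le C\eps^{2/3}(1+x)$.
\end{proof}

In particular, if $\Lambda_0=\Lambda_n-\beta h$ with $h\in\C$ bounded, then $s=z_n-\theta h$, and (a) gives
\begin{equation}\label{e:h}
E(0)/E'(0)=h+\cO(\eps^{1/3}).
\end{equation}

\subsection{The stable manifold of the trivial state}

Define
\[
\cK F=\frac1a\int_x^\infty G(x,y)F(y)\,dy,\qquad \cK_0F=\frac1a\int_x^\infty(y-x)F(y)\,dy .
\]
Suppose that $|F|\le\re^{-5\kappa x/4}g$. Then $v=\cK F$ solves $av''+(\Lambda_0-q)v=F$. Lemma \ref{l:airy}(c) and the identity $\cK F=\cK_0(F+(q-\Lambda_0)\cK F)$ give
\begin{equation}\label{e:K}
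|\cK F|+|(\cK F)'|\le C\re^{-5\kappa x/4}g,\qquad |\cK F-\cK_0F|\le C\eps^{2/3}\re^{-\kappa x}.
\end{equation}

We first treat linear equations. If $\cN_0(x)$ decays exponentially, every solution of $av''=\cN_0v$ has the form $d+d'x+o(1)$ as $x\to\infty$. Let $T$ be the isomorphism $(v,v')(L)\mapsto(d,d')$.

\begin{lemma}\label{l:lin}
Suppose that $|\cN_\eps|\le C\re^{-3\kappa x/2}$ and that $\cN_\eps\to\cN_0$ locally uniformly. For $L$ large and $\eps$ small, the equation $v=E+\cK(\cN_\eps v)$ has a unique solution with $\|v\|<\infty$. It is holomorphic in $\Lambda_0$, and as $\eps\to0$,
\[
T(v,v')(L)=(E(0),E'(0))+o([E]).
\]
The same holds for a pair of equations with diffusion coefficients $a$ and $\bar a$, coupled by a matrix $\cN_\eps$, when $E$ is placed in either component.
\end{lemma}
\begin{proof}
By \eqref{e:K}, the operator $\cK\cN_\eps$ has norm at most $C\re^{-3\kappa L/2}\le\frac12$. This gives existence, holomorphy, and $\|v\|\le C[E]$. Lemma \ref{l:airy}(b), \eqref{e:K}, and dominated convergence then give
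\[
v=E(0)+E'(0)x+\cK_0(\cN_0v)+o([E])\quad\text{in }\|\cdot\|_0 .
\]
Since $\cK_0\cN_0$ is a contraction in that norm, $v$ is within $o([E])$ of the solution of $av''=\cN_0v$ with $(d,d')=(E(0),E'(0))$. The differential equations on $[L,L+1]$ transfer the estimate to $v'(L)$. The proof for pairs is identical, because both components have the same weight $g$.
\end{proof}

Now let $\xi_0=\xi_n$, $\Lambda_0=\Lambda_n-\beta h$, and $F(u)=b\re^{-2\kappa x}|u|^2u$. For $(\sigma,h)$ in a bounded subset of $\C^2$, consider
\begin{equation}\label{e:fix}
u^\eps=\sigma\frac{E}{E'(0)}+\cK F(u^\eps),\qquad\qquad u^0=\sigma(x+h)+\cK_0F(u^0).
\end{equation}
We have $|F(u)|\le C\|u\|^3\re^{-5\kappa x/4}g$. On any fixed ball, the map $\cK F$ therefore has size and Lipschitz constant at most $C\re^{-3\kappa L/2}$. The same holds for $\cK_0F$ in $\|\cdot\|_0$. For large $L$, both equations thus have unique solutions in a fixed large ball. By \eqref{e:h}, \eqref{e:K}, and Lemma \ref{l:airy}(b), $u^\eps$ solves the second equation up to an $\cO(\eps^{1/3})$ residual. Hence
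\begin{equation}\label{e:conv}
\|u^\eps-u^0\|_0=\cO(\eps^{1/3}),
\end{equation}
and the derivatives at $L$ are equally close.

Both $E/E'(0)$ and $\cK$ are holomorphic in $h$, and are bounded uniformly in $\eps$ on any fixed disc. By Cauchy's estimates, so are their $h$-derivatives. As $F$ is a real cubic map, the data of $u^\eps$ at $L$ are bounded in $C^2$ as functions of $(\sigma,h)$. By interpolation, they converge in $C^1$.

Restrict to $\sigma>0$, and let $\Phi_\eps(\sigma,h)$ be the value of $(w,R)$ at $x=L$ for $u^\eps$. Near $(\sigma_*,-\ri\varpi)$ we have shown that
\begin{equation}\label{e:Phi}
\Phi_\eps\to\Phi_0\ \text{ in }C^1,\qquad \Phi_\eps-\Phi_0=\cO(\eps^{1/3})\ \text{ in }C^0 .
\end{equation}
The map $\Phi_0$ is a local diffeomorphism of $\R^3$ there. Indeed, the derivative of $(\sigma,\sigma h)\mapsto(u^0,(u^0)')(L)$ sends the asymptotic coefficients of a solution of the variational equation to its Cauchy data, and so is injective. The map commutes with the gauge action, and $\Phi_0$ is its quotient.

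\subsection{Matching and delayed onset}

\begin{proof}[Proof of Theorem \ref{t:ex}\textup{(i)}]
By \eqref{e:hat}, $u^\eps$ solves \eqref{e:u} when $h=-\ri\hat\omega$. It satisfies $|A|\le C\re^{-3\kappa x/4}$. We therefore obtain a front from any solution $(x_0,\sigma,\hat\omega)\in\R^3$ of
\begin{equation}\label{e:match}
\Psi_\eps(x_0,\hat\omega)=\Phi_\eps(\sigma,-\ri\hat\omega).
\end{equation}
By Theorem \ref{t:free}, the translate $A_*(\cdot-x_0)$ has, up to a phase, the asymptotic coefficients $(\sigma,h)=(\sigma_*\re^{\kappa x_0},-x_0-\ri\varpi)$. Applying $\Phi_0^{-1}$, the limit of \eqref{e:match} as $\eps\to0$ becomes
\[
\sigma_*\re^{\kappa x_0}-\sigma=0,\qquad -x_0+\ri(\hat\omega-\varpi)=0 .
\]
This system has the nondegenerate solution $(0,\sigma_*,\varpi)$. By \eqref{e:Psi} and \eqref{e:Phi}, equation \eqref{e:match} has exactly one solution in a fixed neighborhood of this point, at distance $\cO(\eps^{1/3})$ from it.

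This proves \eqref{e:om}, and \eqref{e:k} follows from $\partial_\omega k=-\Delta^{-1/2}$. The estimate on compact intervals follows from \eqref{e:conv} and continuous dependence on data. For small $\delta$, \eqref{e:wake} shows that $|A_n|>\delta$ far behind $\xi_n$. Hence $\xi_f=\xi_n+x_\delta+\cO(\eps^{1/3})$, which gives \eqref{e:muf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}\textup{(ii)}]
Take a sequence of such fronts with $\eps\to0$. It suffices to prove the claim along a subsequence. The orbits lie in $W^{\rm u}$ and leave on the side $R<R_p$. Hence there are base points $\xi_0=\xi_e+\cO(1)$, and phases, for which $u\to u_*$ in $C^1_{\rm loc}$. Let $\Lambda_0=\Lambda|_{x=0}=\cO(\eps^{2/3})$, and take $x_1$ as in Lemma \ref{l:airy}.

We claim that $|u|\le Cx$ on $[L,\infty)$. As long as $|u|\le M_1x$ on $[L,x_1]$, we have
\[
|u''|\le Q|u|,\qquad Q=C\eps^{2/3}+CM_1^2x^2\re^{-2\kappa x}.
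\]
For large $L$, Gronwall's inequality gives
\[
\frac{|u|}x\le(2\sigma_*+1)\exp\int_L^{x_1}yQ\,dy\le(2\sigma_*+1)\exp\big(CK_1^2+CM_1^2L^3\re^{-2\kappa L}\big).
\]
Choosing first $M_1$ and then $L$ large closes this estimate, and also gives $|u'|\le C$ on $[L,x_1]$.

On $[x_1,\infty)$ we have $\rre\Lambda\le-\eps^{2/3}$, and $u$ decays exponentially by \eqref{e:plus}. Multiplying \eqref{e:u} by $\bar u$ and taking real parts,
\[
\int_{x_1}^\infty|u'|^2+\eps^{2/3}|u|^2\le|a\,u\,u'|(x_1)\le C\eps^{-1/3}.
\]
So $|u|\le C\eps^{-1/3}\le Cx$ there, which proves the claim.

Thus Lemma \ref{l:lin} applies with $\cN_\eps=bR$, after enlarging $L$. By \eqref{e:plus}, the solutions of this linear equation with $A\to0$ form a one-dimensional space. Hence $u=\zeta E+\cK F(u)$ for some $\zeta\in\C$, and
\[
\zeta\big(E(0),E'(0)\big)\to\sigma_*(-\ri\varpi,1).
\]
Lemma \ref{l:airy}(a) now forces $\Ai(-s)=\cO(\eps^{1/3})$. Along a subsequence, therefore, $\Lambda_0=\Lambda_n-\beta h$ for a fixed $n$ and bounded $h$. By \eqref{e:h}, $h\to-\ri\varpi$. Taking real parts gives $\xi_0-\xi_n\to0$, so we may take $\xi_0=\xi_n$. After a rotation, $u$ then solves \eqref{e:fix} in a fixed ball, and yields a solution of \eqref{e:match} that tends to $(0,\sigma_*,\varpi)$. By the uniqueness shown above, any two such fronts with the same $n$ agree up to a phase. Since $A_n$ is one of them, the proof is complete.
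\end{proof}

\section{Spectral stability of the ramped fronts}\label{s:stab}

Let $\xi_0=\xi_n$, let $u$ correspond to $A_n$, and put $\Lambda_0=\Lambda|_{x=0}=\Lambda_n-\beta h$. Then $h\to h_*:=-\ri\varpi$ as $\eps\to0$. With $B=(\re^{\nu_cx}v_1,\re^{\bar\nu_cx}v_2)$ and $\mathbf a=\diag(a,\bar a)$, the eigenvalue problem is
\begin{equation}\label{e:v}
\lambda v=\mathbf av''+\big(\diag(\Lambda_0,\bar\Lambda_0)-q\big)v-\cN v,\qquad
\cN=\re^{-2\kappa x}\begin{pmatrix}2b|u|^2&bu^2\\\bar b\bar u^2&2\bar b|u|^2\end{pmatrix}.
\end{equation}
On $x\le L$ we also write $v=(u\psi_1,\bar u\psi_2)$, which gives
\begin{equation}\label{e:psi}
\lambda\psi_1=a(\psi_1''+2w\psi_1')-bR(\psi_1+\psi_2),\qquad
\lambda\psi_2=\bar a(\psi_2''+2\bar w\psi_2')-\bar bR(\psi_1+\psi_2).
\end{equation}
By the \emph{free problem} we mean \eqref{e:v} with $u=u_*$, $\Lambda_0=0$, and $q=0$.

We use the following standard facts \cite{sandstede}. Suppose that the weighted first-order system has exponential dichotomies on both half-lines, with two-dimensional unstable subspaces. Then $\cL_n-\lambda$ is Fredholm of index zero. In a region of such $\lambda$, the eigenvalues are the zeros of the Evans function, and algebraic multiplicity equals the order of the zero. At $+\infty$ the dichotomy holds for $\rre\lambda>-1$ by \eqref{e:plus}. That statement also shows that the decaying solutions have $v$ exponentially decaying.

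\subsection{The wake}

\begin{lemma}\label{l:wake}
Let $\Omega\subset\C$ be compact. Suppose that for all $\lambda\in\Omega$ and $\mu\in[\mu_c,1]$, the polynomial $\det(M(\nu;\mu)-\lambda)$ has two roots on each side of the line $\rre\nu=-\eta$. For small $\eps$, the weighted system then has a dichotomy on $x\le L$. The solutions with $\re^{\eta x}\psi\in L^2(-\infty,L)$ form a two-dimensional space $U_\eps(\lambda)$, holomorphic in $\lambda$. As $\eps\to0$, their Cauchy data converge to those of the corresponding space $U_0(\lambda)$ for the free problem, uniformly on $\Omega$.
\end{lemma}
\begin{proof}
Write \eqref{e:psi} as a first-order system for $\re^{\eta x}\psi$. If $(w,R)$ is replaced by $P(\mu(\xi_n+x),\omega_c)$, the coefficient matrix is uniformly hyperbolic and has derivative $\cO(\eps)$. Such a system has an exponential dichotomy with constants independent of $\eps$, and dichotomies persist under uniformly small perturbations \cite[Lectures 4 and 6]{coppel}. By \eqref{e:wake}, the true system therefore has a dichotomy with uniform constants on a fixed left half-line, and hence on $x\le L$.

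Solutions in $U_\eps(\lambda)$ with unit data at $L$ thus obey a uniform bound $|\re^{\eta x}(\psi,\psi')|\le C\re^{\delta_0x}$, with $\delta_0>0$. The coefficients converge locally uniformly, so every limit of such solutions lies in $U_0$. Equality of dimensions gives the convergence.
\end{proof}

Since $\det M=|a|^2\nu\chi(\nu)$, the lemma applies in a fixed neighborhood of $\lambda=0$ whenever $\eta$ is admissible.

\subsection{Eigenvalues near the origin}

\begin{proof}[Proof of Theorem \ref{t:st}\textup{(i)}]
The space $U_0(0)$ is spanned by the gauge and translation modes of the free front. Taking a linear combination of them, we obtain the basis
\begin{align*}
(u_*,-\bar u_*)&=\sigma_*\big(x+h_*,\,-x-\bar h_*\big)+o(1),\\
(u_*'-\kappa u_*,\ \bar u_*'-\kappa\bar u_*)&=-\kappa\sigma_*\big(x+h_*-\kappa^{-1},\ x+\bar h_*-\kappa^{-1}\big)+o(1),
\end{align*}
where the expansions are for $x\to\infty$. Let $T$ be the map of Lemma \ref{l:lin} for the free problem at $\lambda=0$. Then $TU_0(0)$ is the graph $\{d=Hd'\}$ of
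\[
H=\diag(h_*,\bar h_*)-\frac1{2\kappa}J,\qquad J=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
By Lemma \ref{l:wake}, for $|\lambda|\le K\beta^{2/3}$ the space $TU_\eps(\lambda)$ is the graph of a holomorphic matrix $H_\eps(\lambda)=H+o(1)$.

Ahead of the interface, let $E_1=E(\cdot;\Lambda_0-\lambda)$ and $E_2=\overline{E(\cdot;\Lambda_0-\bar\lambda)}$. By \eqref{e:conv}, Lemma \ref{l:lin} applies to \eqref{e:v}. It gives a holomorphic basis $v^1,v^2$ of the decaying solutions, with
\[
(d^j,d'^j):=T(v^j,(v^j)')(L)=\big(E_j(0)\,e_j,\ E_j'(0)\,e_j\big)+o([E_j]),
\]
where $e_1,e_2$ are the unit vectors of $\C^2$. Up to a nonvanishing holomorphic factor, the Evans function is therefore
\[
\mathcal D_\eps(\lambda)=\det\big(d^1-H_\eps d'^1,\ \ d^2-H_\eps d'^2\big).
\]

First put $\lambda=\beta^{2/3}\hat\lambda$. By Lemma \ref{l:airy}(a), $E_j'(0)\to0$ and, uniformly for bounded $\hat\lambda$,
\[
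\mathcal D_\eps\to\Ai\big(-z_n+a^{-1/3}\hat\lambda\big)\,\Ai\big(-z_n+\bar a^{-1/3}\hat\lambda\big).
\]
Hurwitz's theorem gives the eigenvalues $\lambda_j^\pm$, and exactly two further eigenvalues, of size $o(\beta^{2/3})$.

To find these two, put $\lambda=\beta\check\lambda$. By \eqref{e:h}, $E_1(0)/E_1'(0)\to h_*+\check\lambda$ and $E_2(0)/E_2'(0)\to\bar h_*+\check\lambda$. In particular $[E_j]\le C|E_j'(0)|$. Hence, uniformly for bounded $\check\lambda$,
\[
\frac{\mathcal D_\eps}{E_1'(0)E_2'(0)}\to\det\Big(\check\lambda+\frac1{2\kappa}J\Big)=\check\lambda\Big(\check\lambda+\frac1\kappa\Big).
\]
So both eigenvalues are simple. One is exactly $0$, with eigenfunction $(A_n,-\bar A_n)$. The other is $\lambda_{\rm tr}$. It is real because the spectrum is symmetric under conjugation.

Finally, the spatial root at $\xi=-\infty$ that vanishes at $\lambda=0$ equals $\lambda/\sqrt{\Delta(1,\omega_n)}+\cO(\lambda^2)$. For $\lambda=\lambda_j^\pm$ with $j<n$ it has positive real part. Both roots to the right of $-\eta$ then give decay at $-\infty$, so the eigenfunction lies in $L^2$.
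\end{proof}

\subsection{The remaining spectrum}

\begin{proof}[Proof of Theorem \ref{t:st}\textup{(ii)}]
The real parts of the eigenvalues of $M(-\eta+\ri\ell;\mu)$ tend to $-\infty$ as $|\ell|\to\infty$. By compactness, (H2) gives $\delta_1\in(0,1)$ such that no spatial root lies on $\rre\nu=-\eta$ when $\rre\lambda\ge-\delta_1$. For large positive $\lambda$ there are two roots on each side of this line, so the same is true on the whole half-plane. In particular $\eta$ is admissible, and $\cL_n-\lambda$ is Fredholm of index zero there for small $\eps$.

The operator $\re^{\eta\xi}\cL_n\re^{-\eta\xi}$ equals $\mathbf a\partial_\xi^2$ plus lower-order terms with uniformly bounded coefficients. Its spectrum in $\rre\lambda\ge-\delta_1$ thus lies in a compact set $\Omega$ independent of $\eps$, to which Lemma \ref{l:wake} applies.

The off-diagonal part of $\cN$ is Hermitian with norm $|b|R$, and $|b|<2$ by (H2). Therefore
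\begin{equation}\label{e:sector}
\rre(\cN v\cdot\bar v)\ge(2-|b|)R|v|^2,\qquad |\rim(\cN v\cdot\bar v)|\le2|\gamma|R|v|^2 .
\end{equation}
Set $\mathcal B(v)=(\mathbf av'\cdot\bar v)(0)$. Let $v\in U_0(\lambda)$ be nonzero, with $\rre\lambda\geq0$. As $\eta\le\kappa$, both $v$ and $v'$ decay exponentially at $-\infty$. Multiplying the free problem by $\bar v$ and integrating over $x\le0$ gives
\[
\rre\mathcal B(v)=\int_{-\infty}^0|v'|^2+\rre\lambda\,|v|^2+\rre(\cN v\cdot\bar v)>0 .
\]
By compactness and Lemma \ref{l:wake}, after decreasing $\delta_1$, there is $c_0>0$ such that
\[
\rre\mathcal B(v)\ge c_0|(v,v')(0)|^2\qquad\text{for all }v\in U_\eps(\lambda),\ \lambda\in\Omega,\ \rre\lambda\geq-\delta_1,
\]
provided $\eps$ is small.

Now let $v$ be an eigenfunction for such a $\lambda$, normalized in $L^2(0,\infty)$. Multiplying \eqref{e:v} by $\bar v$ and integrating over $x\ge0$,
\[
-\lambda=\mathcal B(v)+\int_0^\infty\big(\mathbf av'\cdot\bar v'+q|v|^2+\cN v\cdot\bar v\big)\,dx+\cO(\eps^{2/3}).
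\]
Since $q\geq0$ on this half-line, \eqref{e:sector} and the bound on $\mathcal B$ place each displayed term in a fixed sector $\{|\rim z|\le C\rre z\}$. Thus $-\lambda$ is within $\cO(\eps^{2/3})$ of that sector. If $\rre\lambda\ge-\beta^{2/3}$, it follows that $|\lambda|\le K\beta^{2/3}$ for a constant $K$ independent of $\eps$. Part (i) lists all eigenvalues in this disc. Since $\rre a^{1/3}>0$, the assertions follow.
\end{proof}

\begin{lemma}\label{l:H2}
Assume \textup{(H1)} and $|\gamma|<\sqrt3$. Then \textup{(H2)} follows from either of these conditions:
\begin{itemize}
\item[(a)] the eigenvalues of $M(\ri\ell;\mu)$ have negative real part for all $\ell\ne0$ and $\mu\in[\mu_c,1]$;
\item[(b)] $\big(2-\sqrt{1+\gamma^2}\big)R_p(\mu,\omega_c)>\mu-\mu_c$ for all $\mu\in[\mu_c,1]$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The matrix $M(0;\mu)$ has eigenvalues $0$ and $-2R_p$. The first continues as $\lambda(\nu)=\sqrt\Delta\,\nu+\cO(\nu^2)$. For small $|\ell|$ and small $\eta>0$,
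\[
\rre\lambda(\ri\ell-\eta)=\rre\lambda(\ri\ell)-\eta\sqrt\Delta+\cO(\eta|\ell|+\eta^2)<0 .
\]
Continuity and compactness handle the other eigenvalue and the remaining $\ell$.

(b) Take $\eta=\kappa$. Since $aw_p^2=bR_p-(\mu-\mu_c)$, the first diagonal entry of $M(-\kappa+\ri\ell;\mu)$ is
\[
-a(\ell+\rim w_p)^2+\mu-\mu_c-2bR_p,
\]
and the second is analogous. The off-diagonal part is Hermitian with norm $|b|R_p$. So the numerical range lies in $\rre\lambda\le\mu-\mu_c-(2-|b|)R_p<0$.
\end{proof}

Condition (b) holds for every $\alpha$ and every $|\gamma|<\sqrt3$ when $c$ is close to $2\sqrt{1+\alpha^2}$. It also holds for the main example $(\alpha,\gamma,c)=(-0.1,-0.3,1)$ of \cite{gkpr}. There $\mu_c>0.24$, $|b|<1.05$, and $k^2<0.1$ on $[\mu_c,1]$, so that $(2-|b|)R_p>\mu-0.15>\mu-\mu_c$.

\section{Discussion}\label{s:disc}

We have proved that the AC transition selects the frequency and wave number behind a slow ramp, for arbitrary dispersion coefficients, whenever the predicted wave train exists. The first correction depends only on the linear equation. The nonlinearity enters the frequency at order $\eps$, through the single number $\varpi$. This number plays a role similar to that of the projective distance $\Delta Z_{\rm i}$ in the sharp quench \cite{gs14}.

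The eigenvalue $\lambda_{\rm tr}$ has a simple interpretation. Multiplying the tail by $\re^{\kappa x_0}$ advances the interface by $x_0$. This lowers the growth rate in the Airy layer by $\beta x_0$, which suggests $\kappa\dot x_0=-\beta x_0$, in agreement with Theorem \ref{t:st}.

Several questions are not settled here. Our stability result is spectral. Nonlinear stability requires control of the phase modulations emitted into the wake, perhaps by the methods of \cite{beck}. The bound $|\gamma|<\sqrt3$ is used only to obtain \eqref{e:sector}, and we do not claim that it is sharp. The uniqueness statement covers fronts whose interface lies within $\cO(\eps^{2/3})$ of $\mu_c$, and does not exclude others further up the ramp. Finally, the speed $c$ is fixed as $\eps\to0$. The regime $c\lesssim\eps^{1/3}$ and the Swift-Hohenberg equation, both discussed in \cite{gkpr}, are not treated.

\end{document}
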